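\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\n{\nabla}
\DeclareMathOperator{\Id}{Id}

\title[A short proof of stability in Caffarelli's theorem]{A short proof of rigidity and stability for Caffarelli's log-concave perturbation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rigidity and stability theorems of De Philippis and Figalli for Caffarelli's log-concave perturbation theorem. The argument finds all the Gaussian directions at once, contains rigidity as the case of zero deficit, and reaches the endpoint rate $|\log\e|^{-1/4}$. As an application of the coupling used in the proof, we obtain a dimension-free $W_2$ stability estimate for the Poincar\'e inequality.
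\end{abstract}

\maketitle

\section{Introduction}

Write $\gamma_{p,n}:=(2\pi)^{-n/2}e^{-|x-p|^2/2}dx$ for the Gaussian measure on $\R^n$ with barycenter $p$, and set $\gamma_n:=\gamma_{0,n}$. Every probability measure $\mu$ on $\R^n$ is the image of $\gamma_n$ under the gradient $T=\n\varphi$ of a convex function, the \emph{Brenier map} \cite{Br}. We say that $\mu=e^{-V}dx$ is \emph{$1$-log-concave} if $D^2V\ge\Id$, in the sense that $V-|x|^2/2$ is convex. For such measures one has the following result \cite{Caf}; see \cite{FGP,CP,Goz} for later proofs.

\begin{theorem}[Caffarelli]\label{thm:caffarelli}
The Brenier map $T=\n\varphi$ from $\gamma_n$ to a $1$-log-concave probability measure is $1$-Lipschitz. Thus the eigenvalues of $D^2\varphi$ satisfy
\[
0\le\lambda_1(D^2\varphi)\le\dots\le\lambda_n(D^2\varphi)\le1\qquad\text{a.e.}
\]
\end{theorem}

De Philippis and Figalli \cite{DF} described the measures for which the $k$ largest eigenvalues attain, or almost attain, the upper bound. The purpose of this note is to give a simpler proof of their two main results. Throughout, $1\le k\le n$, and $C_n,c_n$ are positive constants depending only on $n$. Product decompositions refer to suitable orthonormal coordinates $x=(y,x')\in\R^k\times\R^{n-k}$, the second factor being absent when $k=n$.

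\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $\n\varphi$ be the Brenier map from $\gamma_n$ to a $1$-log-concave probability measure $\mu$. If $\lambda_{n-k+1}(D^2\varphi)=1$ a.e., then $\mu=\gamma_{p,k}\otimes e^{-W(x')}dx'$ for some $p\in\R^k$ and some $W$ with $D^2W\ge\Id$.
\end{theorem}

For the quantitative statement we use the Wasserstein distances
\[
W_q(\mu,\nu):=\inf\big\{(\E|X-Z|^q)^{1/q}\,:\ X\text{ has law }\mu,\ Z\text{ has law }\nu\big\},\qquad q=1,2.
\]

\begin{theorem}[Stability]\label{thm:stability}
Let $\n\varphi$ be the Brenier map from $\gamma_n$ to a $1$-log-concave probability measure $\mu$, and suppose that, for some $\e\in(0,1)$,
\[
\int\lambda_{n-k+1}(D^2\varphi)\,d\gamma_n\ge1-\e.
\]
Then there is a probability measure $\nu=\gamma_{p,k}\otimes e^{-W(x')}dx'$, with $D^2W\ge\Id$, such that
\begin{equation}\label{eq:log}
W_1(\mu,\nu)\le C_n\min\big\{1,|\log\e|^{-1/4}\big\}.
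\end{equation}
\end{theorem}

The estimate of \cite[Theorem 1.3]{DF} is $W_1(\mu,\nu)\le C(n,\alpha)|\log\e|^{-\alpha}$ for every $\alpha\in(0,1/4)$, and it is implied by \eqref{eq:log}. We do not claim that the rate in \eqref{eq:log} is optimal.

\begin{remark}
The difficulty in both theorems is that the eigenvectors of $D^2\varphi(x)$ depend on $x$, while the conclusion requires $k$ fixed directions. In \cite{DF} one direction is obtained from a centered section of $\psi:=|x|^2/2-\varphi$, by means of John's lemma and the Aleksandrov estimate. An interpolation inequality then controls $\n\psi$ on a ball whose radius has to be optimized, and the construction is iterated $k$ times. Rigidity has a separate proof, based on exposed points.

We keep from \cite{DF} the function $\psi$ and the idea of comparing $\lambda_k(D^2\psi)$ with a Hessian determinant on slices. Our use of the area formula is the classical argument behind Aleksandrov's maximum principle. The difference is that we choose the directions at the outset, by minimizing $\int|\partial_e\psi|\,d\gamma_n$. Averaging the tangent planes of $\psi$ shows that the minimal values are small, and one explicit coupling gives both theorems. Sections, John's lemma, interpolation, truncation and the iteration are not needed.
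\end{remark}

By Theorem \ref{thm:caffarelli}, a $1$-log-concave measure $\mu$ inherits the Gaussian Poincar\'e inequality: $\int u^2\,d\mu\le\int|\n u|^2\,d\mu$ whenever $\int u\,d\mu=0$. The application given in \cite{DF} concerns near equality in this inequality. Our coupling yields it directly, in a stronger form.

\begin{theorem}\label{thm:poincare}
Let $\mu$ be a $1$-log-concave probability measure and let $\e\ge0$. Suppose that $u_1,\dots,u_k\in W^{1,2}(\R^n,\mu)$ satisfy
\[
\int u_i\,d\mu=0,\quad\int u_i^2\,d\mu=1,\quad\int|\n u_i|^2\,d\mu\le1+\e,\quad\int\n u_i\cdot\n u_j\,d\mu=0\quad(i\ne j).
\]
Then there is a probability measure $\nu=\gamma_{p,k}\otimes e^{-W(x')}dx'$, with $D^2W\ge\Id$, such that
\[
W_1(\mu,\nu)\le W_2(\mu,\nu)\le6\sqrt{k\e}.
\]
\end{theorem}

The case $\e=0$ is due to Cheng and Zhou \cite{CZ}, and \cite[Theorem 1.5]{DF} gives a logarithmic bound on $W_1$. Using Stein's method, Courtade and Fathi \cite{CF} improved this to $W_1\le Ck^{3/2}\sqrt\e$, and noted that a $W_2$ estimate is available when $k=n$. Their theorem starts from almost extremal functions and does not address the eigenvalue hypothesis of Theorem \ref{thm:stability}.

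\section{Proof of Theorems \ref{thm:rigidity} and \ref{thm:stability}}\label{sec:main}

Besides Theorem \ref{thm:caffarelli}, we use three classical facts:
\begin{itemize}
\item[-] the Gaussian Poincar\'e inequality;
\item[-] the area formula, in the form $|G(K)|\le\int_K|\det\n G|$ for $G:\R^m\to\R^m$ Lipschitz and $K$ compact \cite[Section 3.3]{EG};
\item[-] the fact that marginals of $1$-log-concave measures are $1$-log-concave \cite[Theorem 4.3]{BL}.
\end{itemize}

Translating $\mu$ only adds a constant to $T$, so we assume that $\mu$ has barycenter $0$. Then $\psi:=|x|^2/2-\varphi$ is of class $C^{1,1}$ and satisfies
\begin{equation}\label{eq:psi}
0\le D^2\psi\le\Id\quad\text{a.e.},\qquad\int\n\psi\,d\gamma_n=0.
\end{equation}
The following lemma produces the $k$ fixed directions.

\begin{lemma}\label{lem:directions}
Let $\psi\in C^{1,1}(\R^n)$ satisfy \eqref{eq:psi}. There are orthonormal vectors $e_1,\dots,e_k$ and a number $\delta\in[0,1]$ such that
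\[
\int|\partial_{e_i}\psi|\,d\gamma_n\le\delta\quad\text{for }i\le k,\qquad\text{and}\qquad\int\lambda_k(D^2\psi)\,d\gamma_n\ge e^{-C_n/\delta^2}\quad\text{if }\delta>0.
\]
\end{lemma}

\begin{proof}
Consider the seminorm $N(z):=\int|z\cdot\n\psi|\,d\gamma_n$. For $i=1,\dots,k$, let $e_i$ minimize $N$ among the unit vectors orthogonal to $e_1,\dots,e_{i-1}$. Set
\[
\delta:=N(e_k),\qquad F:=\{e_1,\dots,e_{k-1}\}^\perp,\qquad m:=\dim F=n-k+1.
\]
By construction, $N(e_i)\le\delta$ for $i\le k$ and $N(z)\ge\delta|z|$ for $z\in F$. Since $\partial_{e_k}\psi$ is $1$-Lipschitz with mean zero, the Poincar\'e inequality gives $\delta\le1$. From now on we assume that $\delta>0$.

We first show that $\psi$ grows linearly along $F$. Fix $y\in F^\perp$ with $|y|\le1$, and define $\psi_y:F\to\R$ by $\psi_y(z):=\psi(y+z)-\psi(y)$. For every $x\in\R^n$, the Hessian bounds in \eqref{eq:psi} give
\begin{align*}
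\psi(y+z)&\ge\psi(x)+\n\psi(x)\cdot(y+z-x),\\
\psi(y)&\le\psi(x)+\n\psi(x)\cdot(y-x)+\tfrac12|x-y|^2.
\end{align*}
Subtracting, we find
\begin{equation}\label{eq:tangent}
z\cdot\n\psi(x)\le\psi_y(z)+\tfrac12|x-y|^2.
\end{equation}
With respect to $d\gamma_n(x)$, the left-hand side has mean zero and the last term has mean at most $n$. Hence $\psi_y(z)+n\ge0$, which together with \eqref{eq:tangent} gives
\[
\big(z\cdot\n\psi(x)\big)_+\le\psi_y(z)+n+\tfrac12|x-y|^2.
\]
The left-hand side now has mean $N(z)/2$, so a second integration yields
\begin{equation}\label{eq:growth}
\psi_y(z)\ge\tfrac\delta2|z|-2n\qquad\text{for all }z\in F.
\end{equation}

Set $R:=8n/\delta$ and $K:=\{z\in F:|z|\le R\}$. If $q\in F$ and $|q|\le\delta/4$, the function $\psi_y(z)-q\cdot z$ vanishes at $0$ and, by \eqref{eq:growth}, is positive outside $K$. It therefore attains its minimum over $F$ at a point of $K$, where $\n\psi_y=q$. Thus $\n\psi_y(K)$ contains an $m$-dimensional ball of radius $\delta/4$, and by the area formula
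\begin{equation}\label{eq:area}
c_n\delta^m\le\int_K\det D^2\psi_y(z)\,dz.
\end{equation}

Wherever $D^2\psi(y+z)$ exists, $D^2\psi_y(z)$ is its restriction, as a quadratic form, to $F$. The eigenvalues of this restriction lie in $[0,1]$. The smallest is at most $\lambda_k(D^2\psi(y+z))$, because $F$ meets the span of the first $k$ eigenvectors nontrivially. Hence $\det D^2\psi_y(z)\le\lambda_k(D^2\psi(y+z))$. Integrating \eqref{eq:area} over the unit ball of $F^\perp$ (for $k=1$, simply taking $y=0$), we get
\[
c_n\delta^m\le\int_{\{|x|^2\le1+R^2\}}\lambda_k(D^2\psi)\,dx\le(2\pi)^{n/2}e^{(1+R^2)/2}\int\lambda_k(D^2\psi)\,d\gamma_n.
\]
Since $R=8n/\delta$, and both $1$ and $\log(1/\delta)$ are at most $\delta^{-2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rigidity} and \ref{thm:stability}]
Let $e_1,\dots,e_k$ and $\delta$ be given by Lemma \ref{lem:directions}, and note that $\lambda_k(D^2\psi)=1-\lambda_{n-k+1}(D^2\varphi)$. In the setting of Theorem \ref{thm:rigidity} the lemma forces $\delta=0$, and in that of Theorem \ref{thm:stability} it gives $\delta\le\min\{1,C_n|\log\e|^{-1/2}\}$.

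Choose coordinates $x=(y,x')$ whose first $k$ axes are $e_1,\dots,e_k$, and let $\mu'$ be the marginal of $\mu$ in the variable $x'$. As recalled above, $\mu'=e^{-W}dx'$ with $D^2W\ge\Id$. Both theorems therefore follow from the estimate
\begin{equation}\label{eq:W1}
W_1(\mu,\gamma_k\otimes\mu')\le3k\sqrt\delta.
\end{equation}

To prove it, take independent standard Gaussian vectors $Y,\tilde Y\in\R^k$ and $X'\in\R^{n-k}$, and set
\[
X:=(Y,X'),\qquad\tilde X:=(\tilde Y,X'),\qquad Z:=\big(Y,\n_{x'}\varphi(\tilde X)\big).
\]
Then $T(X)$ has law $\mu$. Since $Y$ is independent of $\tilde X$, the law of $Z$ is $\gamma_k\otimes\mu'$. Moreover
\[
T(X)-Z=\big(-\n_y\psi(X),\ \n_{x'}\psi(\tilde X)-\n_{x'}\psi(X)\big).
\]
We control the second component by the Baillon--Haddad inequality \cite{BH},
\[
|\n\psi(a)-\n\psi(b)|^2\le\big(\n\psi(a)-\n\psi(b)\big)\cdot(a-b).
\]
(For smooth $\psi$ this is $B^2\le B$, where $B$ is the average of $D^2\psi$ over the segment $[a,b]$; the general case follows by mollification.) As $X-\tilde X=(Y-\tilde Y,0)$, we obtain
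\begin{equation}\label{eq:coupling}
|T(X)-Z|^2\le|\n_y\psi(X)|^2+\big(\n_y\psi(X)-\n_y\psi(\tilde X)\big)\cdot(Y-\tilde Y).
\end{equation}
Now $\E|\n_y\psi(X)|=\E|\n_y\psi(\tilde X)|\le k\delta$ and $\E|Y-\tilde Y|\le\sqrt{2k}$. Taking square roots in \eqref{eq:coupling} and using the Cauchy--Schwarz inequality, we conclude that
\[
\E|T(X)-Z|\le k\delta+(2k\delta)^{1/2}(2k)^{1/4}\le3k\sqrt\delta,
\]
which proves \eqref{eq:W1}.
\end{proof}

\section{Proof of Theorem \ref{thm:poincare}}

This section uses the coupling \eqref{eq:coupling} but not Lemma \ref{lem:directions}. The splitting of the Poincar\'e deficit and the Hermite expansion below follow \cite[Section 4]{DF} and \cite[Section 2]{CF}.

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
We keep the normalization \eqref{eq:psi}, write $\|\cdot\|$ for the norm of $L^2(\gamma_n)$, and set $M:=D^2\psi$ and $A:=\int M\,d\gamma_n$. The inequality \eqref{eq:coupling} holds for any choice of orthonormal vectors $e_1,\dots,e_k$, and we take its expectation. For the first term, the Poincar\'e inequality and $M^2\le M$ give $\|\partial_{e_i}\psi\|^2\le Ae_i\cdot e_i$. By independence and Gaussian integration by parts, the second term has mean $2\int y\cdot\n_y\psi\,d\gamma_n=2\sum_iAe_i\cdot e_i$. Thus
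\begin{equation}\label{eq:W2}
W_2(\mu,\gamma_k\otimes\mu')^2\le3\sum_{i=1}^kAe_i\cdot e_i,
\end{equation}
and it remains to choose the $e_i$.

Let $u$ be smooth and Lipschitz with $\int u\,d\mu=0$, and put $Q(u):=\int(|\n u|^2-u^2)\,d\mu$. Set $v:=u\circ T$ and $g:=(\n u)\circ T$, so that $\n v=(\Id-M)g$, and define
\[
\xi=\xi(u):=\int(\Id-M)g\,d\gamma_n,\qquad a:=\|M^{1/2}g\|,\qquad b:=\|\n v-\xi\|.
\]
Since $\Id-(\Id-M)^2\ge M$, we have $\|g\|^2-\|\n v\|^2\ge a^2$. If $v=\sum_{j\ge1}v_j$ is the Hermite expansion of $v$ by degree, then $v_1=\xi\cdot x$ and
\[
\|\n v\|^2-\|v\|^2=\sum_{j\ge2}(j-1)\|v_j\|^2\ge\frac12\sum_{j\ge2}j\|v_j\|^2=\frac{b^2}2.
\]
Adding the two bounds gives $Q(u)\ge a^2+b^2/2\ge(a+b)^2/3$. On the other hand, since $0\le M\le\Id$,
\[
\|g-\xi\|\le\|Mg\|+b\le a+b,\qquad|A^{1/2}\xi|=\|M^{1/2}\xi\|\le\|M^{1/2}(\Id-M)g\|+b\le a+b.
\]
Therefore
\begin{equation}\label{eq:xi}
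\Big||\xi(u)|-\|\n u\|_{L^2(\mu)}\Big|\le\sqrt{3Q(u)},\qquad|A^{1/2}\xi(u)|\le\sqrt{3Q(u)}.
\end{equation}
By density, \eqref{eq:xi} and $Q(u)\ge0$ hold for all $u\in W^{1,2}(\R^n,\mu)$ with mean zero.

Equip $U:=\operatorname{span}\{u_1,\dots,u_k\}$ with the scalar product $\int\n u\cdot\n w\,d\mu$. The $u_i$ are orthogonal, have norm at least $1$, and satisfy $Q(u_i)\le\e$. Hence $\dim U=k$, and the quadratic form $Q$ has trace at most $k\e$ on $U$. The singular value decomposition of the linear map $\xi:U\to\R^n$ provides an orthonormal basis $w_1,\dots,w_k$ of $U$ and orthonormal vectors $e_1,\dots,e_k\in\R^n$ with $\xi(w_i)=|\xi(w_i)|e_i$. By \eqref{eq:xi} and $0\le A\le\Id$,
\[
|A^{1/2}e_i|\le|A^{1/2}\xi(w_i)|+\big|1-|\xi(w_i)|\big|\le2\sqrt{3Q(w_i)}.
\]
Thus $\sum_iAe_i\cdot e_i\le12k\e$, and \eqref{eq:W2} gives $W_2(\mu,\gamma_k\otimes\mu')^2\le36k\e$. Since $\mu'$ is $1$-log-concave, the proof is complete.
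\end{proof}

\end{document}
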